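\documentclass[10pt]{amsart}

\usepackage[all]{xy}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\curv}{\mathrm{curv}}
\newcommand{\ddr}{\mathrm{d}_{\mathrm{dR}}}
\newcommand{\fib}{\mathrm{fib}}
\newcommand{\Ger}{\mathrm{Ger}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\defterm}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thmintro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
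\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof of the intersection theorem for shifted Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Safronov's theorem that Lagrangian fibrations and their prequantizations pass to derived intersections of shifted Lagrangians. The structure on the intersection is the difference of two nullhomotopies, and its nondegeneracy is read off from one diagram of perfect complexes. No intersection or composition theorem for Lagrangians is used.
\end{abstract}
\maketitle

\section*{Introduction}

We reprove the intersection theorem of \cite{Saf}, which is used there to construct the input data of shifted geometric quantization. The paper contains the following:
\begin{itemize}
\item A linear-algebraic computation of the degeneracy of an isotropic fibration on a fiber product (Proposition \ref{prop:key}).
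\item The intersection theorem for Lagrangian fibrations, obtained by applying this computation twice (Theorem \ref{thm:main}).
\item Its prequantum version, obtained from the naturality of curvature (Theorem \ref{thm:prequantum}), and the resulting prequantization of twisted cotangent bundles (Corollary \ref{cor:twisted}).
\end{itemize}

\subsection*{The intersection theorem}

By \cite[Theorem 2.9]{PTVV}, two Lagrangians in an $n$-shifted symplectic stack meet in an $(n-1)$-shifted symplectic stack. To quantize the intersection one needs a polarization and a prequantization on it. These are supplied by the following result \cite[Theorems 1.14 and 2.20]{Saf}, whose terms we recall in the text.

\begin{thmintro}[Safronov]
Let $X\rightarrow B_X$ be an $n$-shifted Lagrangian fibration. For $i=1,2$ let $L_i\rightarrow X$ be a Lagrangian together with a Lagrangian fibration $L_i\rightarrow B_{L_i}$ relative to $B_X$. Then
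\[Z=L_1\times_X L_2\]
is $(n-1)$-shifted symplectic, and its projection to
\[B_Z=B_{L_1}\times_{B_X}B_{L_2}\]
is a Lagrangian fibration. For $n\geq 0$, prequantizations of the given data induce a prequantization of $Z\rightarrow B_Z$.
\end{thmintro}

Grataloup \cite[Theorem 3.5]{Gra} gave a direct proof of the statement on fibrations when both $L_i$ are sections of $X\rightarrow B_X$. The only proof of the general case known to us is the one in \cite{Saf}. It turns each fibration into a family of Lagrangians and applies a relative version of Ben-Bassat's triple intersection theorem \cite{BB}. It then changes base to $B_Z$, takes a relative product, and composes two relative Lagrangian correspondences. The connective structure on the intersection is built by a separate argument.

\subsection*{The argument}

Isotropic fibrations on a morphism $X\rightarrow B$ form a pointed space which depends contravariantly on the morphism. The first observation is that all the data on $L_i\rightarrow B_{L_i}$ amount to one nullhomotopy of the pullback of the given point. On $Z\rightarrow B_Z$ the two nullhomotopies form a loop, and this loop is the required structure. The same description applies to prequantum data.

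An isotropic fibration is Lagrangian when a certain map $\theta\colon\bT_B\rightarrow\bL_{X/B}[n]$ is an equivalence. The second observation is that, on a fiber product, $\theta$ is itself a fiber product of three maps. Finally, if we allow towers $X\rightarrow B\rightarrow S$, then the relative fibration on $L_i$ also arises from a fiber product. So one computation both interprets the hypothesis and proves the conclusion.

Several ingredients are borrowed. The loop construction is from \cite{PTVV}. Its functorial form appears in \cite{Hau}, and it is applied to gerbes in \cite{Saf}. The transpose of $\theta$ is used to test nondegeneracy in \cite{Cal,Gra}. The proof of Proposition \ref{prop:key} adapts the linear algebra behind \cite[Theorem 2.9]{PTVV}, with the tangent complexes of the bases paired against those of the fibers. Our contribution is to organize the data so that nothing else is needed. The proof of the theorem relies only on the formal properties of cotangent complexes, forms and gerbes listed in Sections \ref{sect:forms} and \ref{sect:data}.

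\section{Fibrations}

We work over a field of characteristic zero, and all limits are homotopy limits. A \emph{stack} is a derived Artin stack locally of finite presentation (but see Remark \ref{rem:hypotheses}). Pullbacks of quasi-coherent complexes are usually left implicit.

\subsection{Forms and nullhomotopies}
\label{sect:forms}

We use two standard facts. See \cite{HAGII} for the first, and \cite{PTVV,CPTVV} and \cite[Appendix B]{CHS} for the second.
\begin{enumerate}
\item[(F1)] A morphism of stacks $X\rightarrow S$ has a perfect cotangent complex $\bL_{X/S}$, with dual $\bT_{X/S}$, functorial in the arrow $X\rightarrow S$. Morphisms $X\rightarrow B\rightarrow S$ give a fiber sequence $\bT_{X/B}\rightarrow\bT_{X/S}\rightarrow\bT_{B/S}$. For a Cartesian square of arrows, the four cotangent complexes pulled back to the fiber product form a coCartesian square.

\item[(F2)] The pointed spaces $\cA^p(X/S,n)$ and $\cA^{p,\cl}(X/S,n)$ of relative $p$-forms and closed relative $p$-forms of degree $n$ are contravariant functors of the arrow $X\rightarrow S$. For $p\geq 1$ they are contractible on identity arrows. Looping lowers $n$ by one. Taking the underlying two-form gives a map
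\[\cA^{2,\cl}(X/S,n)\longrightarrow\Map(\bT_{X/S},\bL_{X/S}[n]),\qquad \omega\mapsto\omega^\sharp,\]
which is natural in the arrow and compatible with looping.
\end{enumerate}

A \emph{nullhomotopy} of a point in a pointed space is a path from it to the base point. Two nullhomotopies $h_1,h_2$ of the same point form a loop, written $h_1-h_2$. The choice of direction for loops affects only signs. Given a commutative square of pointed spaces
\[
\xymatrix@R=0.5cm{
F_0 \ar[r] \ar[d] & F_1 \ar[d] \\
F_2 \ar[r] & F_{12},
}
\]
a point $a\in F_0$ and nullhomotopies $h_i$ of its images in $F_i$, we write
\[\partial(h_1,h_2)\in\Omega F_{12}\]
for the difference of the images of $h_1$ and $h_2$ in $F_{12}$. By its definition, $\partial$ commutes with maps of squares.

We will also use the usual description of paths in a homotopy fiber:
\begin{enumerate}
\item[$(*)$] Let $u\colon E\rightarrow E'$ be a pointed map and $(x,\gamma)\in\fib(u)$, so that $\gamma$ is a nullhomotopy of $u(x)$. A nullhomotopy of $(x,\gamma)$ is a nullhomotopy $h$ of $x$ together with a homotopy $u(h)\sim\gamma$. Such a homotopy is the same as a nullhomotopy of the loop $u(h)-\gamma$.
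\end{enumerate}

\subsection{Fibrations on towers}

A \defterm{tower} is a diagram of stacks $\tau=(X\rightarrow B\rightarrow S)$. Morphisms and fiber products of towers are taken level by level. We identify an arrow $X\rightarrow B$ with the tower $X\rightarrow B\rightarrow\pt$. Put
\[I_n(\tau)=\fib\bigl(\cA^{2,\cl}(X/S,n)\longrightarrow\cA^{2,\cl}(X/B,n)\bigr).\]
This is a contravariant functor of $\tau$, and $\Omega I_n\simeq I_{n-1}$.

\begin{defn}[\cite{Cal,Saf}]
A point $a=(\omega,\gamma)\in I_n(\tau)$ is an \defterm{$n$-shifted isotropic fibration} on $X\rightarrow B$ relative to $S$. It is \defterm{Lagrangian} if
\begin{equation}
\bT_{X/B}\longrightarrow\bT_{X/S}\longrightarrow\bL_{X/B}[n]
\label{eq:sequence}
\end{equation}
is a fiber sequence. Here the second map is induced by $\omega^\sharp$, and the nullhomotopy of the composite is induced by $\gamma$.
\end{defn}

By (F2) we have a commutative square, natural in $\tau$:
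\[
\xymatrix@R=0.5cm{
\cA^{2,\cl}(X/S,n) \ar[r] \ar[d] & \Map(\bT_{X/S},\bL_{X/B}[n]) \ar[d] \\
\cA^{2,\cl}(X/B,n) \ar[r] & \Map(\bT_{X/B},\bL_{X/B}[n]).
}
\]
The cofiber of $\bT_{X/B}\rightarrow\bT_{X/S}$ is $\bT_{B/S}$. So the vertical fibers give a map
\[\theta\colon I_n(\tau)\longrightarrow\Map(\bT_{B/S},\bL_{X/B}[n]),\]
natural in $\tau$ and compatible with looping. We call the complex
\[D(a)=\fib\bigl(\theta(a)\colon\bT_{B/S}\longrightarrow\bL_{X/B}[n]\bigr)\]
on $X$ the \defterm{defect} of $a$. Since $\theta(a)$ is the map out of the cofiber induced by \eqref{eq:sequence}, \emph{$a$ is Lagrangian if and only if $D(a)\simeq 0$}.

The next lemma and its proof are Calaque's \cite[Lemma 1.3]{Cal}.

\begin{lm}
If $(\omega,\gamma)$ is Lagrangian, then $\omega^\sharp$ is an equivalence.
\label{lm:symplectic}
\end{lm}
\begin{proof}
Dualizing \eqref{eq:sequence} and shifting by $n$ gives a fiber sequence $\bT_{X/B}\rightarrow\bL_{X/S}[n]\rightarrow\bL_{X/B}[n]$. Since $\omega$ and $\gamma$ are skew-symmetric, $\omega^\sharp$ extends to a map from \eqref{eq:sequence} to this sequence which is the identity, up to sign, on the outer terms.
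\end{proof}

\subsection{Fibrations on Lagrangians}

Fix $a=(\omega,\gamma)\in I_n(X\rightarrow B_X)$ and a commutative square of stacks
\begin{equation}
\vcenter{\xymatrix@R=0.5cm{
L \ar^{f}[r] \ar[d] & X \ar[d] \\
B_L \ar^{g}[r] & B_X.
}}
\label{eq:square}
\end{equation}
An isotropic structure on $f$ is a nullhomotopy $h$ of $f^*\omega$ in $\cA^{2,\cl}(L,n)$. Both $h$ and $\gamma$ give nullhomotopies of the image of $\omega$ in $\cA^{2,\cl}(L/B_X,n)$. We thus get a relative form
\[\omega_L=h-\gamma\in\cA^{2,\cl}(L/B_X,n-1).\]
This is the form which \cite{Saf} puts on $L$ by viewing it as the intersection of $L\times B_X$ and $X$ in $X\times B_X$.

\begin{defn}[{\cite[Definition 1.11]{Saf}}]
An \defterm{isotropic fibration} on \eqref{eq:square} is an isotropic structure $h$ on $f$ together with a nullhomotopy $\kappa$ of the image of $\omega_L$ in $\cA^{2,\cl}(L/B_L,n-1)$. It determines a point
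\[a_L=(\omega_L,\kappa)\in I_{n-1}(L\rightarrow B_L\rightarrow B_X).\]
It is a \defterm{Lagrangian fibration} if $a$, $h$ and $a_L$ are all Lagrangian.
\end{defn}

Let $\sigma$ be the tower $X\rightarrow B_X\xrightarrow{\id}B_X$. It maps to the tower $X\rightarrow B_X\rightarrow\pt$. The space $I_n(\sigma)$ is the fiber of an identity map, so the pullback of $a$ to $\sigma$ has an essentially unique nullhomotopy $\epsilon$. Moreover,
\begin{equation}
(L\rightarrow B_L\rightarrow B_X)\simeq(L\rightarrow B_L\rightarrow\pt)\times_{(X\rightarrow B_X\rightarrow\pt)}\sigma.
\label{eq:relative}
\end{equation}

\begin{lm}
An isotropic fibration on \eqref{eq:square} is the same as a nullhomotopy $\eta$ of the pullback of $a$ to $I_n(L\rightarrow B_L)$. With respect to the fiber product \eqref{eq:relative} we have $a_L\simeq\partial(\eta,\epsilon)$.
\label{lm:data}
\end{lm}
\begin{proof}
The first claim is $(*)$ for the map $\cA^{2,\cl}(L,n)\rightarrow\cA^{2,\cl}(L/B_L,n)$. It gives $\eta=(h,\kappa)$, where $\kappa$ is read as a homotopy between the images of $h$ and $\gamma$. In the same notation $\epsilon=(\gamma,\id_\gamma)$. So $\partial(\eta,\epsilon)$ consists of the loop $h-\gamma=\omega_L$ in $\cA^{2,\cl}(L/B_X,n)$ and a nullhomotopy of its image in $\cA^{2,\cl}(L/B_L,n)$. That nullhomotopy is obtained by composing $\kappa$ with $\id_\gamma$, so it is $\kappa$.
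\end{proof}

\subsection{Fiber products of towers}

For towers $\tau_j=(X_j\rightarrow B_j\rightarrow S_j)$ we abbreviate
\[V_j=\bT_{B_j/S_j},\qquad M_j=\bL_{X_j/B_j}[n].\]
Suppose we are given a morphism $\tau_1\rightarrow\tau_0$, a point $a\in I_n(\tau_0)$ and a nullhomotopy $\eta$ of its pullback to $\tau_1$. Applying $\theta$ to $\eta$ gives a nullhomotopy of the composite
\[V_1\longrightarrow V_0\xrightarrow{\ \theta(a)\ }M_0\longrightarrow M_1\]
on $X_1$. Equivalently, it gives a lift of $V_1\rightarrow M_0$ to a map
\[\theta_\eta\colon V_1\longrightarrow\fib(M_0\rightarrow M_1).\]
Put $D(\eta)=\fib(\theta_\eta)$.

\begin{prop}
Let $\tau_{12}=\tau_1\times_{\tau_0}\tau_2$. Let $a\in I_n(\tau_0)$ be Lagrangian, and let $\eta_i$ be a nullhomotopy of its pullback to $\tau_i$ for $i=1,2$. Then the defect of $\partial(\eta_1,\eta_2)\in I_{n-1}(\tau_{12})$ is
\[D(\partial(\eta_1,\eta_2))\simeq D(\eta_1)|_{X_{12}}\oplus D(\eta_2)|_{X_{12}}.\]
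\label{prop:key}
\end{prop}
\begin{proof}
Pull all complexes back to $X_{12}$, and put $N_j=\fib(M_0\rightarrow M_j)$ for $j\in\{0,1,2,12\}$. By (F1) and stability, the squares $V_\bullet$ and $M_\bullet$ are Cartesian. Hence so is $N_\bullet$, and
\[V_1\times_{V_0}V_2\simeq V_{12},\qquad N_1\times_{N_{12}}N_2\simeq N_0\simeq 0.\]
Consider the commutative diagram
\[
\xymatrix@R=0.7cm@C=1.2cm{
V_1 \ar[r] \ar_{\theta_{\eta_1}}[d] & V_0 \ar^{\theta(a)}[d] & V_2 \ar[l] \ar^{\theta_{\eta_2}}[d] \\
N_1 \ar[r] \ar[d] & M_0 \ar[d] & N_2 \ar[l] \ar[d] \\
0 \ar[r] & M_{12} & 0, \ar[l]
}
\]
whose lower squares come from the nullhomotopies of $N_i\rightarrow M_0\rightarrow M_i$. The limits of the rows give maps
\[V_{12}\xrightarrow{\ u\ }N_1\times_{M_0}N_2\xrightarrow{\ v\ }M_{12}[-1].\]

A map to $0\times_{M_{12}}0=M_{12}[-1]$ is a map to $M_{12}$ with two nullhomotopies. For $vu$ this map is the restriction of $\theta(a)$, and the nullhomotopies are the restrictions of $\theta(\eta_1)$ and $\theta(\eta_2)$. Since $\theta$ is natural,
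\[vu\simeq\partial(\theta(\eta_1),\theta(\eta_2))\simeq\theta(\partial(\eta_1,\eta_2)).\]
Fibers commute with limits, so
\[\fib(v)\simeq N_1\times_{N_{12}}N_2\simeq 0,\qquad \fib(u)\simeq D(\eta_1)\times_{D(a)}D(\eta_2).\]
As $D(a)\simeq 0$, we conclude that $\fib(vu)\simeq D(\eta_1)\oplus D(\eta_2)$.
\end{proof}

\subsection{Intersections}

We return to the stacks $Z=L_1\times_XL_2$ and $B_Z=B_{L_1}\times_{B_X}B_{L_2}$ associated with two squares of the form \eqref{eq:square}. The arrow $Z\rightarrow B_Z$ is the fiber product of the arrows $L_i\rightarrow B_{L_i}$ over $X\rightarrow B_X$.

\begin{thm}
Let $a\in I_n(X\rightarrow B_X)$ be Lagrangian, and let $\eta_i=(h_i,\kappa_i)$ be isotropic fibrations on the two squares. Then the isotropic fibration
\[a_Z=\partial(\eta_1,\eta_2)\in I_{n-1}(Z\rightarrow B_Z)\]
has underlying form $\omega_Z=\partial(h_1,h_2)$ and defect
\begin{equation}
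D(a_Z)\simeq D(a_{L_1})|_Z\oplus D(a_{L_2})|_Z.
\label{eq:defect}
\end{equation}
In particular, if $a_{L_1}$ and $a_{L_2}$ are Lagrangian, then $\omega_Z$ is an $(n-1)$-shifted symplectic structure and $Z\rightarrow B_Z$ is a Lagrangian fibration.
\label{thm:main}
\end{thm}
\begin{proof}
By Lemma \ref{lm:data} the $\eta_i$ are nullhomotopies of the pullbacks of $a$, so $a_Z$ is defined. Its underlying form is $\partial(h_1,h_2)$ because $\partial$ commutes with the projection from $I_n$ to closed two-forms.

The source of $\theta_\epsilon$ is $\bT_{B_X/B_X}$ and its target is the fiber of the identity of $\bL_{X/B_X}[n]$. Both vanish, so $D(\epsilon)\simeq 0$. Proposition \ref{prop:key} applied to \eqref{eq:relative} therefore gives
\[D(a_{L_i})\simeq D(\partial(\eta_i,\epsilon))\simeq D(\eta_i).\]
The same proposition applied to $Z\rightarrow B_Z$ now gives \eqref{eq:defect}. If both $a_{L_i}$ are Lagrangian, then $D(a_Z)\simeq 0$. So $a_Z$ is Lagrangian, and $\omega_Z$ is symplectic by Lemma \ref{lm:symplectic}.
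\end{proof}

\begin{remark}
The form $\omega_Z$ is, by its definition, the one constructed in \cite[Theorem 2.9]{PTVV}. Formula \eqref{eq:defect} also gives a converse: if $a_Z$ is Lagrangian, then the defects of both $a_{L_i}$ vanish after pullback to $Z$.
\end{remark}

\begin{remark}
We did not use that the $h_i$ are Lagrangian; compare \cite[Lemma 1.9]{PY}, where this property is detected on $\omega_{L_i}$. Finite presentation served only to make the complexes $\bL_{X/S}$ and $\bL_{X/B}$ of each tower perfect, which is needed to state the definitions. This condition is stable under fiber products of towers and may be assumed instead.
\label{rem:hypotheses}
\end{remark}

\section{Prequantum structures}

\subsection{Prequantum data}
\label{sect:data}

For $n\geq -1$ let $\Ger_n(B)=\Map(B,\B^{n+1}\Gm)$ be the space of $n$-gerbes on $B$. A $(-1)$-gerbe is thus an invertible function. Delooping $\ddr\log$ gives a natural map
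\[c_1\colon\Ger_n(B)\longrightarrow\cA^{1,\cl}(B,n+1),\]
and the Hodge filtration gives a natural fiber sequence
\[\cA^{2,\cl}(X/S,n)\longrightarrow\cA^{1,\cl}(X/S,n+1)\longrightarrow\cA^1(X/S,n+1).\]
For $n\geq 0$, looping takes this map and this sequence to the ones for $n-1$.

For an arrow $\pi\colon X\rightarrow B$ put
\[K_n(\pi)=\fib\bigl(\cA^1(X,n)\longrightarrow\cA^1(X/B,n)\bigr),\]
and define $K^{\cl}_n(\pi)$ in the same way using closed one-forms. We obtain a fiber sequence
\begin{equation}
I_n(\pi)\longrightarrow K^{\cl}_{n+1}(\pi)\longrightarrow K_{n+1}(\pi).
\label{eq:Hodge}
\end{equation}
Pullback along the morphism of arrows $\pi\rightarrow\id_B$ gives a map
\[c\colon\Ger_n(B)\xrightarrow{\ c_1\ }\cA^{1,\cl}(B,n+1)\simeq K^{\cl}_{n+1}(\id_B)\longrightarrow K^{\cl}_{n+1}(\pi).\]
The point $c(\cG)$ consists of $c_1(\pi^*\cG)$ and the canonical flat connection on $\pi^*\cG$ relative to $B$. We also write $c$ for the composite to $K_{n+1}(\pi)$, and put
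\[P_n(\pi)=\fib\bigl(c\colon\Ger_n(B)\longrightarrow K_{n+1}(\pi)\bigr).\]
By \eqref{eq:Hodge}, $c$ induces a map on fibers
\[\curv\colon P_n(\pi)\longrightarrow I_n(\pi).\]
All of these constructions are natural in $\pi$ and commute with looping. So for $n\geq 0$ we have $\Omega P_n\simeq P_{n-1}$, compatibly with $\curv$.

The prequantum structures of \cite{Saf} are the points of $P_n$ and their nullhomotopies. Indeed, applying $(*)$ twice gives the following descriptions.
\begin{itemize}
\item A point $b\in P_n(\pi)$ is an $n$-gerbe $\cG$ on $B$ and a nullhomotopy $\nabla$ of $c_1(\pi^*\cG)$ in $\cA^1(X,n+1)$, with an identification of its relative part with the canonical one. In other words, $\nabla$ is a connective structure extending the relative flat connection. These are the data of \cite[Definition 2.13]{Saf}. The induced isotropic fibration is $\curv(b)$, and $b$ is a \defterm{prequantum Lagrangian fibration} if $\curv(b)$ is Lagrangian.

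\item Given $b=(\cG,\nabla)\in P_n(X\rightarrow B_X)$ and a square \eqref{eq:square}, a nullhomotopy $\xi$ of the pullback of $b$ to $P_n(L\rightarrow B_L)$ is a trivialization $t$ of $g^*\cG$ together with a nullhomotopy of the one-form
\[f^*\nabla-c(t)\in\Omega K_{n+1}(L\rightarrow B_L)\simeq\fib\bigl(\cA^1(L,n)\longrightarrow\cA^1(L/B_L,n)\bigr).\]
These are the additional data of \cite[Definition 2.16]{Saf}. The induced isotropic fibration on the square is the nullhomotopy $\curv(\xi)$, read through Lemma \ref{lm:data}. The data are a \defterm{prequantum Lagrangian fibration} on the square if $\curv(\xi)$ is a Lagrangian fibration.
\end{itemize}

\subsection{Intersections}

\begin{thm}
Let $n\geq 0$ and let $b\in P_n(X\rightarrow B_X)$ be a prequantum Lagrangian fibration. For $i=1,2$ let $\xi_i$ be a nullhomotopy of its pullback to $L_i\rightarrow B_{L_i}$. Assume that the point $a_{L_i}$ determined by $\curv(\xi_i)$ is Lagrangian. Then
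\[b_Z=\partial(\xi_1,\xi_2)\in P_{n-1}(Z\rightarrow B_Z)\]
is a prequantum Lagrangian fibration. It prequantizes the fibration $a_Z$ of Theorem \ref{thm:main}, and its $(n-1)$-gerbe is the difference of the two trivializations of the gerbe of $b$ on $B_Z$.
\label{thm:prequantum}
\end{thm}
\begin{proof}
Since $\partial$ commutes with $\curv$, we have
\[\curv(b_Z)\simeq\partial(\curv(\xi_1),\curv(\xi_2))=a_Z,\]
and this is Lagrangian by Theorem \ref{thm:main}. The gerbe is as stated because $\partial$ commutes with the projection $P_n\rightarrow\Ger_n$.
\end{proof}

Theorems \ref{thm:main} and \ref{thm:prequantum} together prove the theorem of the introduction.

\subsection{Twisted cotangent bundles}

We end with the principal application, \cite[Theorem 2.24]{Saf}. The deduction follows the one given there, except that we need not check that graphs of closed one-forms are Lagrangian.

Let $Y$ be a stack and $\pi\colon\T^*[n+1]Y\rightarrow Y$ the projection, with Liouville form $\lambda\in K_{n+1}(\pi)$. We use Calaque's theorem \cite[Theorem 2.2]{Cal} that $\ddr\lambda\in I_{n+1}(\pi)$ is Lagrangian. A one-form $\alpha$ of degree $n+1$ on $Y$ defines a section $\Gamma_\alpha$ of $\pi$ with $\Gamma_\alpha^*\lambda\simeq\alpha$. The twisted cotangent bundle $\T^*_\alpha[n]Y$ is the fiber product of $\Gamma_\alpha$ and $\Gamma_0$.

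\begin{cor}
For every $n$-gerbe $\cG$ on $Y$, the projection $\T^*_{c_1(\cG)}[n]Y\rightarrow Y$ is naturally a prequantum $n$-shifted Lagrangian fibration with gerbe $\cG$.
\label{cor:twisted}
\end{cor}
\begin{proof}
Let $b\in P_{n+1}(\pi)$ be the trivial $(n+1)$-gerbe with the connective structure $\lambda$. Its curvature is $\ddr\lambda$, up to sign, and so is Lagrangian. The pullback of $b$ along $\Gamma_\alpha$ is the point of $P_{n+1}(\id_Y)$ given by the trivial gerbe and $\alpha$. By $(*)$, a nullhomotopy of this point is an $n$-gerbe on $Y$ with an identification of its class in $\cA^1(Y,n+1)$ with $\alpha$. Thus $\cG$ gives a nullhomotopy $\xi_1$ for $\alpha=c_1(\cG)$, and the trivial $n$-gerbe gives a nullhomotopy $\xi_2$ for $\alpha=0$. Both points $a_{L_i}$ live on the tower $Y=Y=Y$, where the source and target of $\theta$ vanish. Hence they are Lagrangian, and Theorem \ref{thm:prequantum} applies.
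\end{proof}

\end{document}
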